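\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{{\rm Tr}\,}

\begin{document}

\title{Lifetime of Spin Supercurrents in Quantum Easy-Plane Ferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Spiral states of thin film ferromagnets carry spin supercurrents that are
stable in mean-field theory. We prove that these currents survive the exact
quantum dynamics of an easy-plane Heisenberg film with large spin $S$, at
zero and at low temperature, for every wavevector below the mean-field
critical value. At zero temperature the lifetime exceeds $\exp(S^a)$ for any
$a<1/3$, uniformly in the size of the film, and for any $a<1$ if the size is
bounded by a power of $S$. Above the critical wavevector no state stays
equally close to a spiral for more than of order $\ln S$ precession times.
\end{abstract}

\maketitle

A magnet whose order parameter winds in an easy plane transports spin much
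as a superfluid with a phase gradient transports mass \cite{hh,sonin}.
K\"onig, B{\o}nsager, and MacDonald \cite{kbm} proposed thin ferromagnetic
films as hosts for this effect. They constructed current-carrying spirals in
a mean-field approximation and showed, using a Landau-Ginzburg functional,
that infinitesimal distortions cost energy up to the critical current
$j_{\rm crit}=2(e/\hbar)\sqrt{A_{\rm ex}K}$, where $A_{\rm ex}$ and $K$ are
the exchange and anisotropy constants. Stability in this sense does not say
how long the current lasts. The spiral lies an extensive energy above the
ground state, its magnons are gapless and interact, and in a large film
their zero-point energy alone exceeds the barrier for a phase slip. Here we
bound the lifetime from below under the full many-body dynamics, with all
magnon interactions and all quantum and thermal phase slips included.

We study spins $S$ on a periodic $L\times L$ square lattice with unit
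spacing and even $L\ge4$,
\begin{equation}
 H=-J\sum_{\langle rr'\rangle}{\bf S}_r\cdot{\bf S}_{r'}
   +D\sum_r(S_r^z)^2 ,
\label{eq:model}
\end{equation}
at a fixed ratio $\kappa=2D/J$, with $J,D>0$. Let $\bar S=S+1/2$ and
$\eta=1/\bar S$. Energies and the temperature $T$ are measured in units of
$J\bar S^2$, and times in units of $\hbar/J\bar S^2$. Our small parameter is
the combined strength of quantum and thermal fluctuations,
\begin{equation}
 \theta=\eta+T .
\end{equation}

For a spiral with wavevector $Q\hat{\bf x}$ we use the rotated variables
$n_r^\pm=\eta e^{\mp iQx_r}S_r^\pm$ and $p_r=\eta S_r^z$. On a bond $b$ from
$r$ to $r'=r+\hat{\bf x}$ or $r+\hat{\bf y}$ we put $Q_b=Q$ or $0$,
respectively, abbreviate $p=p_r$ and $p'=p_{r'}$, and define Hermitian
operators by $n_r^-n_{r'}^+=W_b+iU_b$. Then $H=\sum_bh_b$ with
\begin{equation}
 h_b=-W_b\cos Q_b+U_b\sin Q_b-pp'+\frac{\kappa}{8}(p^2+p'^2).
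\label{eq:bond}
\end{equation}
We allow any $Q$ in Eq.~(\ref{eq:bond}); if $QL/2\pi$ is not an integer, it
describes a twisted boundary condition. The spin current density, in units
of $eJ\bar S^2/\hbar$, and the distortion of the spiral are
\begin{equation}
 j=\frac1{L^2}\Big\langle\frac{\partial H}{\partial Q}\Big\rangle,\qquad
 w=\frac1{L^2}\sum_b\langle(1-W_b)^2\rangle .
\end{equation}
That $w$ measures distortion is seen from the identity
\begin{equation}
 1-W_b=\frac12\sum_{\mu=1}^4d_\mu^2+\frac{\eta^2}{4},
\label{eq:d}
\end{equation}
where $d=(n^x_{r'}-n^x_r,\,n^y_{r'}-n^y_r,\,p,\,p')$. The mean-field critical
wavevector is given by
\begin{equation}
 \cos Q_c=\max(1-D/J,\,0).
\end{equation}

We prove three statements. In the first two, $Q_0<Q_c$ is fixed and all
estimates are uniform in $|Q|\le Q_0$ and $L$.

(i) {\em Let $0<\nu<1/3$ and $0<a<1-2\nu$. If $\theta$ is small enough and
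$\ln L\le\theta^{-\nu}$, the thermal spiral state $\rho$ defined in
Eq.~(\ref{eq:rho}) satisfies}
\begin{gather}
 j=\sin Q+O(\theta),\qquad w=o(\theta),
\label{eq:jw}\\
 \|e^{-iHt}\rho\,e^{iHt}-\rho\|_1\le|t|\exp(-\theta^{-a}).
\label{eq:life}
\end{gather}

(ii) {\em Let $0<a<1/3$. If $\theta$ is small enough, then for every $L$
there is a state obeying Eq.~(\ref{eq:jw}) in which $j$ and $w$ change by at
most $\exp(-\theta^{-a})$ for all $|t|\le\exp(\theta^{-a})$.}

(iii) {\em Let $Q_c<Q\le\pi$. There are constants $c,C>0$ such that, for all
large $S$ and $L$, no state keeps $w\le c\eta$ throughout a time interval of
length $C\eta^{-1}\ln(1/\eta)$.}

The trace norm in Eq.~(\ref{eq:life}) controls every observable of the film.
For $T\le\eta$ the states in (i) and (ii) have $w=o(\eta)$, so (iii) shows
that the range of wavevectors cannot be extended beyond $Q_c$.

Much of the work that followed Ref.~\cite{kbm} has treated spin injection,
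damping, and dipolar fields within classical magnetization dynamics
\cite{takei,chen,skarsvag}. Phase-slip rates have been estimated from saddle
points \cite{sonin,kim1,kim2}, as they have for lattice bosons
\cite{polkovnikov}. Exact spiral eigenstates exist in $XXZ$ magnets, but only
at a wavevector tuned to the anisotropy \cite{gz,popkov,jepsen}. Detuned
spirals have been studied numerically and by spin-wave theory
\cite{nieva,bhowmick,lange}. Closest to our setting is Ref.~\cite{bhowmick},
which finds, at leading order in $1/S$, slow decay on one side of the tuned
point and exponential instability on the other. Statement (iii) is a
nonperturbative form of this instability. Rigorous lifetimes have been
obtained for false vacua and for other pure states in which local
excitations cost a finite energy \cite{yl,ysl}. From that work, and from the
theory of multiple wells \cite{hs}, we borrow the strategy of comparing $H$
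with a Hamiltonian for which the metastable state is truly stable. We know
of no earlier nonperturbative lower bound on the lifetime of a spin
supercurrent at a generic wavevector.

The new ingredient is a substitute for the energy gap. Spin rotation
symmetry makes magnons interact only through phase differences and through
$S^z$. The correlations of these variables decay as the inverse cube of the
distance in space and imaginary time, so their integral grows only as
$\ln L$. If the interaction is switched off at amplitudes above $\delta$,
the anharmonic forces are at most of order $\delta^2$, and all of them
together can displace a local variable by no more than of order
$\delta^2\ln L$. {\em When $\delta\ln L\ll1$ and $\theta\ll\delta^2$, the
system almost never reaches the amplitudes at which its Hamiltonian was
altered.} We now make this argument precise. Below, $c$ and $C$ denote
positive constants independent of $S$, $T$, and $L$.

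Villain's exact representation \cite{villain} reads
$n^\pm=e^{\pm iq}s(p\pm\eta/2)$, where $[q,p]=i\eta$, and
$s(p)=\sqrt{1-p^2}$ for $|p|\le1$ and is zero otherwise. With
$u=q_{r'}-q_r$ and $G=s(p)s(p')-1$ it gives
\begin{equation}
 W_b+iU_b=e^{iu/2}(1+G)e^{iu/2},
\label{eq:villain}
\end{equation}
which is the Weyl-ordered form of $e^{iu}(1+G)$. We first let these
operators act in an auxiliary space ${\cal K}$ in which the $q_r$ are real
numbers rather than angles. It consists of the square-integrable functions
of the $q_r$ modulo a common shift, so that $\sum_rp_r=0$. In ${\cal K}$ the
term $\sum_bu_b\sin Q_b$ vanishes identically, and expansion about the
spiral gives, with Weyl ordering,
\begin{equation}
 H=E_Q+H_0+\sum_b\,[f_1(u)+f_2(p,p')+f_3(u)G].
\label{eq:split}
\end{equation}
Here $E_Q=-L^2(1+\cos Q)$, $f_1=O(u^3)$ is $-\cos(Q_b+u)$ minus its
second-order Taylor polynomial, $f_2=-[G+(p^2+p'^2)/2]\cos Q_b$ is of fourth
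order, and $f_3=\cos Q_b-\cos(Q_b+u)$. The harmonic part is
\begin{align}
 H_0&=\frac12\sum_{k\ne0}\big(A_k|q_k|^2+B_k|p_k|^2\big),\nonumber\\
 A_k&=2\cos Q\,(1-\cos k_x)+2(1-\cos k_y),\label{eq:h0}\\
 B_k&=\kappa+2(\cos Q-\cos k_x)+2(1-\cos k_y),\nonumber
\end{align}
with magnon energies $\eta\omega_k=\eta\sqrt{A_kB_k}$. For $|Q|\le Q_0$ we
have $A_k\ge c|k|^2$, $B_k\ge c$, and $H_0\ge c\sum_b|X_b|^2$, where
$X_b=(u,p,p')$.

To prove (i), choose $\nu'\in(\nu,1/3)$ and $\gamma<1$ such that
$\gamma(1-2\nu')>\max(a,\nu)$, and set
\begin{equation}
 \delta=\theta^{\nu'},\qquad N=\delta^2/\theta .
\end{equation}
As $\theta\to0$ we then have $\delta\ln L\to0$, while $\ln L$ and
$\theta^{-a}$ are both $o(N^\gamma)$. We call a quantity negligible if it is
$O(e^{-cN^\gamma})$ and write $\simeq$ for equality up to such terms. A
negligible quantity remains so when multiplied by a power of $L$.

Take a cutoff $0\le\chi\le1$ that equals one on $[-1,1]$, vanishes outside
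$[-2,2]$, and obeys $|\chi^{(n)}|\le C^{n+1}(n!)^{1/\gamma}$. Such functions
exist for every $\gamma<1$ \cite{hormander}. For a function $f$ of $u$ or of
$(p,p')$, let $\tilde f$ be $f$ multiplied by $\chi(u/\delta)$ or by
$\chi_b=\chi(p/\delta)\chi(p'/\delta)$, respectively. If $f$ is analytic and
bounded in a fixed complex neighborhood of the origin and vanishes there to
order $m\ge0$, then $\tilde f(X)=\int\hat f(d\xi)e^{i\xi\cdot X}$ with
\begin{equation}
 \int|\hat f(d\xi)|\,e^{c|\delta\xi|^\gamma}\le C\delta^m .
\label{eq:gevrey}
\end{equation}
Indeed, $\delta^{-m}\tilde f(\delta X)$ has fixed support and obeys
derivative bounds of the same form as $\chi$, so one may integrate by parts
$n\sim c|\delta\xi|^\gamma$ times. In particular, the Fourier components
with $|\xi|>\Xi\equiv\delta/4\theta$ have negligible total weight.

The function $v_b=\tilde f_1+\tilde f_2+\tilde f_3\tilde G$ satisfies
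Eq.~(\ref{eq:gevrey}) with $m=3$. Our comparison Hamiltonian is
\begin{equation}
 H'=H_0+V,\quad
 V=\sum_b\int_{|\xi|\le\Xi}\hat v_b(d\xi)\,e^{i\xi\cdot X_b},
\end{equation}
in which $V$ is bounded and Hermitian. Let $\rho'=e^{-\beta H'}/Z$, with
$\beta=1/T$, be the equilibrium state of these interacting magnons, and
denote its averages by $\langle\cdots\rangle'$. At $T=0$ we take the limit
$\beta\to\infty$ at fixed $H'$, which preserves the bounds below.

We begin with the harmonic correlations. Let $X$ be one component of one of
the $X_b$, and let
$g_b(\tau)=\langle e^{\tau H_0}X_be^{-\tau H_0}X\rangle_0$, the average being
taken in the Gibbs state of $H_0$. We claim that for $0\le\tau\le\beta$
\begin{equation}
 |g_b(\tau)|\le C\theta,\qquad
 \int_0^\beta\!d\tau\sum_b|g_b(\tau)|\le C\ln L .
\label{eq:kernel}
\end{equation}
At $T=0$ each component, at separation $r$, has the form
\[
 g^0(\tau)=\frac{\eta}{2L^2}\sum_{k\ne0}M_k\,e^{ik\cdot r-\eta\omega_k\tau}.
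\]
Up to a constant phase, $M_k$ is $\omega_k/B_k$, $e^{\pm ik_\mu}-1$, or
$(e^{ik_\mu}-1)(e^{-ik_{\mu'}}-1)B_k/\omega_k$ for $pp$, $up$, or $uu$
correlations. The $n$th derivatives of $M_k$ and $\omega_k$ are
$O(|k|^{1-n})$, and $\omega_k\ge c|k|$. Divide the Brillouin zone smoothly
into shells $|k|\sim2^{-l}$. On the infinite lattice, three integrations by
parts bound the contribution of shell $l$ by
\[
 C\eta\,2^{-3l}(1+2^{-l}|r|)^{-3}\exp(-c\,2^{-l}\eta\tau).
\]
Summing over $r$ and integrating over $\tau>0$ gives a constant independent
of $l$. The contribution on the finite lattice is the periodization of this
one in $r$, so its sum obeys the same bound. Only $O(\ln L)$ shells contain
an allowed $k\ne0$, which proves the second inequality at $T=0$. For $T>0$,
expansion of the Bose factors gives
\[
 g(\tau)=\sum_{n\ge0}\big[g^0(n\beta+\tau)+g^0(n\beta+\beta-\tau)^*\big],
\]
and the bound on the integral at most doubles. The same expansion gives
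$|g_b|\le C\max_k\eta\omega_k\coth(\eta\omega_k/2T)\le C\theta$.

Next we bound the fluctuations of $X$ in the interacting state. For real
$z$, expand $\Tr(e^{-\beta H'}e^{izX})$ in powers of $V$. By Wick's theorem,
the insertion of $e^{izX}$ produces an overall factor
$e^{-z^2\langle X^2\rangle_0/2}$ and multiplies each vertex
$e^{i\xi\cdot X_b}$ at imaginary time $\tau$ by $e^{-z\xi\cdot g_b(\tau)}$.
Resumming, we obtain
\begin{align}
 \langle e^{izX}\rangle'&=\frac{e^{-z^2\langle X^2\rangle_0/2}}{Z}\,
   \Tr{\cal T}e^{-\int_0^\beta[H'+Y_z(\tau)]d\tau},
\label{eq:char}\\
 Y_z(\tau)&=\sum_b\int_{|\xi|\le\Xi}\!\hat v_b(d\xi)
   \big(e^{-z\xi\cdot g_b(\tau)}-1\big)e^{i\xi\cdot X_b},\nonumber
\end{align}
where ${\cal T}$ orders in $\tau$. Now expand in $Y_z$. H\"older's
inequality for traces bounds the $n$th-order integrand by
$Z\|Y_z(\tau_1)\|\cdots\|Y_z(\tau_n)\|$. The series therefore converges for
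all complex $z$, and the trace has modulus at most
$Z\exp\int_0^\beta\|Y_z\|d\tau$. If a characteristic function extends to an
entire function, all exponential moments exist and are given by the
extension \cite{lukacs}. We may thus set $z=\mp i\lambda$.

We choose $\lambda=c_1N^\gamma/\delta$ with a small constant $c_1$. Since
$\delta\Xi<N$, for $|\xi|\le\Xi$ we have
\[
 \lambda|\xi||g_b|\le Cc_1N^{\gamma-1}|\delta\xi|
 \le Cc_1|\delta\xi|^\gamma .
\]
Equation~(\ref{eq:gevrey}) and $|e^x-1|\le|x|e^{|x|}$ then give
$\|Y_z(\tau)\|\le C\lambda\delta^2\sum_b|g_b(\tau)|$. With
Eq.~(\ref{eq:kernel}) this yields
\begin{equation}
 \langle e^{\pm\lambda X}\rangle'
 \le e^{C\theta\lambda^2+C\lambda\delta^2\ln L}\le e^{\lambda\delta/4}.
\label{eq:tail}
\end{equation}
The last step holds for small $\theta$ because
$\theta\lambda/\delta=c_1N^{\gamma-1}$ and $\delta\ln L$ tend to zero.

It is convenient to regard $\Psi=\sqrt{\rho'}$ as a vector with the
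Hilbert-Schmidt norm, so that $\|O\Psi\|^2=\langle O^\dagger O\rangle'$. Let
$f$ be a polynomially bounded function of $u$ or of $(p,p')$ that vanishes
when all its arguments lie in $[-\delta/2,\delta/2]$. Then $|f|^2$ is at
most $Ce^{-\lambda\delta/2}$ times the sum of $\cosh\lambda X$ over its
arguments. Since $\lambda\delta=c_1N^\gamma$, Eq.~(\ref{eq:tail}) implies
\begin{equation}
 f\Psi\simeq0 .
\label{eq:local}
\end{equation}

This allows us to undo the cutoffs. Apart from negligible Fourier tails,
$H-E_Q-H'$ is the sum over bonds of
\[
 (f_1-\tilde f_1)+(f_2-\tilde f_2)+f_3(G-\tilde G)
 +(f_3-\tilde f_3)\tilde G .
\]
Equation~(\ref{eq:local}) applies directly to the first two terms. In the
third, $f_3$ is a combination of $1$ and $e^{\pm iu}$. Moving $G-\tilde G$
to the right in the Weyl-ordered product shifts its arguments by at most
$\eta/2<\delta/2$, so Eq.~(\ref{eq:local}) applies again. In the fourth we
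Fourier expand $\tilde G$ and drop the components with $|\xi|>\Xi$. Moving
the bounded function $f_3-\tilde f_3$ to the right then shifts its argument
by at most $\eta\Xi\le\delta/4$. Hence
\begin{equation}
 H\Psi\simeq(E_Q+H')\Psi=\Psi(E_Q+H').
\label{eq:aux}
\end{equation}

The space ${\cal K}$ has no phase slips, and we must still return to the
physical spins. Let $\Omega$ be the set of configurations $q$, modulo a
common shift, with $|u_b|<\pi$ on every bond. For $m_r\in S+\mathbb Z$ with
$\sum_rm_r=0$ define
\begin{equation}
 (R\psi)(m)={\cal N}\int_\Omega dq\,e^{-i\sum_rm_rq_r}\psi(q).
\end{equation}
Two points of $\Omega$ that agree modulo $2\pi$ have the same $u_b$ and
therefore coincide. By Parseval's theorem, the constant ${\cal N}$ can be
chosen so that $R^\dagger R$ is the projection onto functions supported in
$\Omega$. On functions of $m$ we have $p_r=\eta m_r$, while $e^{iu}$ raises
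$m_{r'}$ and lowers $m_r$. The projection $P$ onto $|m_r|\le S$ for all $r$
selects the spin states with total $S^z=0$. Our thermal spiral state is
\begin{equation}
 \rho=\frac{\Phi\Phi^\dagger}{\Tr\Phi\Phi^\dagger},\qquad\Phi=PR\Psi .
\label{eq:rho}
\end{equation}

The map $R$ commutes with $e^{\pm iu}$. The operator
$e^{i(\xi_1p+\xi_2p')}$ with $|\xi|\le\Xi$ translates each $u_b$ by less than
$\delta$, so it also commutes with $R$ on functions supported where all
$|u_b|<\pi/2$. By Eq.~(\ref{eq:local}), $\Psi$ has this support up to a
negligible error. Fourier expansion then gives
$R\tilde f\Psi\simeq\tilde fR\Psi$ for any $\tilde f(p,p')$ obeying
Eq.~(\ref{eq:gevrey}). In particular
$\chi_bR\Psi\simeq R\chi_b\Psi\simeq R\Psi$. Because $\chi_b$ vanishes
whenever $|m_r|>S$ at either end of $b$, it follows that $\Phi\simeq R\Psi$,
$R^\dagger\Phi\simeq\Psi$, and $\|\Phi\|\simeq1$.

Each of $h_b$, $W_b$, and $U_b$ has the form
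$O=\sum_{n=-1}^1e^{inu}F_n(p,p')$, with $F_n$ polynomially bounded and
analytic near the origin, uniformly in $\eta$. Each commutes with $P$, and
$\|OP\|\le C$. Therefore
\begin{equation}
 O\Phi\simeq PO\chi_bR\Psi\simeq PRO\chi_b\Psi\simeq PRO\Psi .
\label{eq:inter}
\end{equation}
Summing over bonds and using Eq.~(\ref{eq:aux}), we find that
$H\Phi\Phi^\dagger$ differs negligibly, in trace norm, from the Hermitian
operator $\Phi(E_Q+H')\Phi^\dagger$. Thus $\|[H,\rho]\|_1$ is negligible.
Integration over time proves Eq.~(\ref{eq:life}).

To evaluate the current we need the typical size of $X_b$. Since
$|G|\le p^2+p'^2$, the Schwarz inequality gives, in any state,
\begin{equation}
 |\langle e^{i\xi u/2}Ge^{i\xi u/2}\rangle|
 \le C\big(\langle p^2+p'^2\rangle+\eta^2\xi^2\big),
\label{eq:schwarz}
\end{equation}
and likewise for $\tilde G$. We apply this to the Fourier components of
$\tilde f_3$ and use $|\tilde f_1|\le C\delta u^2$ and
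$|\tilde f_2|\le C\delta^2(p^2+p'^2)$. The result is
$\pm V\le C\delta H_0+CL^2\eta^2/\delta$ up to a negligible constant, and so
$\pm V\le H_0/4+\theta L^2$. The variational principle for the free energy
${\cal F}(\cdot)=-T\ln\Tr e^{-(\cdot)/T}$ now gives
\begin{align}
 \tfrac14\langle H_0\rangle'&\le{\cal F}(H')-{\cal F}(H'-H_0/4)\nonumber\\
 &\le{\cal F}(2H_0)-{\cal F}(H_0/2)+2\theta L^2\le C\theta L^2,
\end{align}
because each oscillator contributes at most $C(\eta\omega_k+T)$. The bond
average of $\langle|X_b|^2\rangle'$ is therefore $O(\theta)$.

By Eq.~(\ref{eq:inter}), $j$ can be computed in the state $\rho'$.
Equations~(\ref{eq:villain}) and (\ref{eq:schwarz}) reduce it to the average
of $\langle\sin(Q+u_b)\rangle'$ over the bonds along $\hat{\bf x}$, plus
$O(\theta)$. These $u_b$ sum to zero, so $j=\sin Q+O(\theta)$. Similarly,
$\|(1-W_b)\Phi\|^2\le C\langle u^4+p^4+p'^4+\eta^4\rangle'$ up to negligible
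terms. Equation~(\ref{eq:local}) restricts each variable to
$[-\delta,\delta]$, and so $w=O(\delta^2\theta)$. This completes the proof
of (i).

For (ii), choose $\nu\in(a,1/3)$, so that (i) is available with the exponent
$1/3$. This settles the case $\ln L\le\theta^{-\nu}$. A larger film we tile
with squares of side $\ell=2\lceil\exp(\theta^{-\nu}/2)\rceil$, leaving a
fraction $O(1/\ell)$ of the sites uncovered. In each square we place the
state (\ref{eq:rho}) of the $\ell\times\ell$ periodic lattice, and on the
remaining sites any state.

The Lieb-Robinson bound \cite{lr,nos} states that if two nearest-neighbor
Hamiltonians with bounded terms agree within a distance $\Lambda$ of a bond,
the two evolutions of a unit-norm observable on that bond differ by at most
$Ce^{C|t|-\Lambda}$. The constants do not depend on the dimension of the
single-site space. All but a fraction $O(\ell^{-1/2})$ of the bonds lie in a
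square, farther than $\sqrt\ell$ from its edges, and they evolve as on the
small periodic lattice. The changes in $j$ and $w$ are thus at most
\[
 C\big[\ell^{-1/2}+e^{C|t|-\sqrt\ell}+|t|\exp(-\theta^{-1/3})\big].
\]
For $|t|\le\exp(\theta^{-a})$ this is below $\exp(-\theta^{-a})$. The edges
alter the initial values by $O(1/\ell)$, so Eq.~(\ref{eq:jw}) still holds,
and (ii) follows.

We turn to supercritical spirals and work directly with the spins. Let a dot
denote $(i/\eta)[H,\,\cdot\,]$, the derivative with respect to $t'=\eta t$.
Let $\nabla$ be the lattice gradient from sites to bonds, and let
$A=\nabla^T\cos Q_b\nabla$ and $B$ be the matrices with the symbols given in
Eq.~(\ref{eq:h0}). The spin commutation relations give
\begin{align}
 \dot p&=-y+\nabla^T[(1-W_b)\sin Q_b],\nonumber\\
 \dot n_r^+&=in_r^+(Bp)_r+O(\eta)\label{eq:eom}\\
 &\quad+ip_r\sum_{r'}e^{iQ(x_{r'}-x_r)}(n^+_{r'}-n^+_r),\nonumber
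\end{align}
where $y=\nabla^T(U_b\cos Q_b)$ and $r'$ runs over the neighbors of $r$.
Reordering spin components costs $O(\eta)$ in norm. Hence
$\dot U_b=W_b(\nabla Bp)_b+\cdots$ and, by Eq.~(\ref{eq:d}),
\begin{equation}
 \dot p=-y+\cdots,\qquad\dot y=ABp+\cdots .
\label{eq:linear}
\end{equation}
Each omitted term is either $O(\eta)$ or a bounded operator times a product
$d_\mu d_{\mu'}$ on a nearby bond, with the product on the right.

For a lattice field $f$ put
$\|f\|^2=L^{-2}\sum_r\langle f_r^\dagger f_r\rangle$. The identity
$2dEd=d^2E+Ed^2-[d,[d,E]]$, with $E=\sum_\mu d_\mu^2$, shows that
\[
 \sum_{\mu\mu'}d_{\mu'}d_\mu^2d_{\mu'}=4(1-W_b)^2+O(\eta^2).
\]
The terms omitted from Eq.~(\ref{eq:linear}) therefore have norm at most
$C(\sqrt w+\eta)$.

For $Q>Q_c$ there is an open set of wavevectors with $A_kB_k<0$. If $B_0<0$,
it contains the points $(0,k_y)$ with small $k_y\ne0$. Otherwise
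$\cos Q<0$, and it contains the points $(k_x,0)$ with $k_x\ne0$. Let
$\phi_k$ be a nonzero, real, even, continuous function supported where
$\Gamma_k=\sqrt{-A_kB_k}\ge\Gamma_0>0$ and $A_k$ has a single sign. The
Hermitian fields $\zeta^\pm=\phi(\Gamma p\mp y)$ have bounded norm and obey
$\dot\zeta^\pm=\pm\Gamma\zeta^\pm+\cdots$. Suppose that $w\le w_1$ for
$|t'|\le t_1$. Integrating backward from $t_1$ for $\zeta^+$ and forward
from $-t_1$ for $\zeta^-$, we obtain at $t'=0$
\begin{equation}
 \|\zeta^\pm\|\le C\big(e^{-\Gamma_0t_1}+\sqrt{w_1}+\eta\big).
\label{eq:zeta}
\end{equation}
On the other hand, $[p_r,U_b]=-i\eta\nabla_{br}W_b$ implies
\[
 \sum_r\frac{\langle[\zeta_r^+,\zeta_r^-]\rangle}{L^2}
 =-2i\eta\Big[\sum_k\frac{A_k\Gamma_k\phi_k^2}{L^2}+O(\sqrt w)\Big].
\]
For large $L$ and small $w_1$ the bracket is bounded away from zero, and the
uncertainty relation requires $\|\zeta^+\|\,\|\zeta^-\|\ge c\eta$. This
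contradicts Eq.~(\ref{eq:zeta}) when $w_1$ is a small multiple of $\eta$ and
$t_1$ is a large multiple of $\ln(1/\eta)$, which proves (iii).

The micromagnetic constants of the model are $A_{\rm ex}=J\bar S^2/2$ and
$K=D\bar S^2$. For $D\le J$, the long-lived states therefore reach, as
$\theta\to0$, any fixed fraction less than one of the current
\begin{equation}
 j_{\rm crit}=\frac e\hbar J\bar S^2\sin Q_c
 =\frac{2e}{\hbar}\sqrt{A_{\rm ex}K\Big(1-\frac{K}{4A_{\rm ex}}\Big)} .
\end{equation}
For weak anisotropy this is the critical current of Ref.~\cite{kbm}. The
usual tunneling and activation estimates suggest that the logarithm of the
lifetime is of order $1/\theta$, up to logarithmic factors. Statement (i)
comes arbitrarily close to this power of $\theta$ when $L$ is bounded by a
power of $1/\theta$. We have not proved a matching upper bound, and we do
not expect the exponent $1/3$ in (ii) to be optimal.

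The results are asymptotic in $\theta$, with constants that we have not
evaluated, so they do not give a lifetime for a particular material. They
concern spirals dressed by their own magnons rather than bare product
states. Statement (iii) shows that a supercritical spiral distorts, but does
not follow the subsequent decay of its current. The model also omits the
in-plane anisotropy, disorder, and itinerant electrons considered in
Ref.~\cite{kbm}, as well as the long-range part of the dipolar interaction.
Magnets with nearly perfect axial symmetry, such as the optical lattices in
which spirals of adjustable wavevector are imprinted \cite{jepsen}, are the
natural place to look for the change in behavior at $Q_c$.

In conclusion, at large spin and low temperature the mean-field spin
supercurrents of an easy-plane film correspond to states of the full quantum
problem whose currents persist for longer than any power of $1/\theta$,
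however large the film. This holds at every wavevector below the mean-field
critical value, and above that value quantum fluctuations alone distort the
spiral within a logarithmic number of precession times.

\end{document}
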